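# Multisummability of formal solutions of nonlinear PDEs with any number of Newton slopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\hat u(t,z)$ be a formal power series in $t$ solving a nonlinear analytic system of PDEs in any number of space variables. Under a noncharacteristic condition on the Newton polygon of the linearization, we prove that $\hat u$ is multisummable if and only if finitely many of its traces on the hyperplane $z_1=0$ are. The polygon may have any number of slopes. Criteria of this kind were previously known for one slope. We also treat fractional Cauchy problems with time-dependent coefficients.

## 1. Introduction and results

### 1.1 Previous results

Formal solutions of analytic ordinary differential equations are multisummable (Braaksma [4]). For PDEs this fails: already for the heat equation, summability depends on the global behaviour of the initial datum (Lutz, Miyake and Schäfke [7]). One therefore looks for criteria. The known results fall into two groups.

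*Variable coefficients, one slope.* Balser and Loday-Richaud [3] considered $\partial_tu=a(z)\partial_z^2u+\hat f$. For $a(0)\ne0$ they proved that the formal solution is 1-summable if and only if $\hat f$, $\hat u(t,0)$ and $\partial_z\hat u(t,0)$ are. Remy extended this one-level criterion to higher order [18], to nonlinear equations [19] and, in 2026, to linear systems [20]. Lastra, Michalik and Suwińska [5] extended it to moment equations, leaving time-dependent coefficients open. In [6] they allow two-level data in an equation with one slope.

*Several slopes, special equations.* Multisummability results exist for constant coefficients (Balser [2], Michalik [10]) and for coefficients depending only on $t$ (Tahara and Yamazawa [21]). Ōuchi treated perturbations of ordinary differential equations [14, 15], and Kowalevskian systems with multisummable data [16].

To my knowledge, no general criterion was known, even in the linear case, when the coefficients depend on $z$ and the space derivatives create two or more slopes. The one-slope proofs solve the equation sideways, as a Cauchy problem in $z$, and this breaks down. For example, the traces of a solution of $(\partial_t-\partial_z^2)(\partial_t-\partial_z^3)u=0$ typically have coefficients of size $n!^2$. The sideways heat equation has no solution holomorphic in $z$ for such data.

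This paper proves the criterion for any number of slopes.

### 1.2 Definitions

Let $t\in\mathbb C$, and let $z=(z_1,z')$ have finitely many complex components. A *series* is $\hat u=\sum_{n\ge0}\hat u_n(z)t^n$, with vector-valued coefficients holomorphic on a common polydisc about $0$. Estimates are uniform in $z$ on a polydisc, which may shrink finitely many times. Put $T_n\hat u=\sum_{p<n}\hat u_pt^p$.

The series is *Gevrey of level $k$* if $|\hat u_n|\le C^{n+1}n!^{1/k}$. We write $u\sim_k\hat u$ if
$$|u-T_n\hat u|\le C^{n+1}n!^{1/k}|t|^n\quad\text{for all }n.$$
For a closed interval $I$, *near $I$* means on a sector of small radius whose arguments fill a neighbourhood of $I$. The series is *$k$-summable in direction $d$* if $u\sim_k\hat u$ for some $u$ holomorphic near $I(k,d)=[d-\frac\pi{2k},d+\frac\pi{2k}]$. This $u$ is unique and is called the sum.

Fix $0<k_1<\dots<k_r$ and directions $d_j$ such that the intervals $I_j=I(k_j,d_j)$ satisfy $I_1\supset\dots\supset I_r$. If $k_1>1/2$, a series is *$(\mathbf k,\mathbf d)$-summable* if it equals $\sum_j\hat u^{(j)}$, where $\hat u^{(j)}$ is $k_j$-summable in direction $d_j$. Its sum is $\sum_ju^{(j)}$. In general one applies this definition to $\hat u(t^p,z)$ and $(p\mathbf k,\mathbf d/p)$, for an integer $p$ with $pk_1>1/2$. By Balser's decomposition theorem [1, Ch. 10], this is the usual multisummability and does not depend on $p$.

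We allow moment derivatives in space:
$$\partial_lz_l^n=\mathfrak m_nz_l^{n-1},\qquad \mathfrak m_0=0,\qquad C^{-1}n^s\le\mathfrak m_n\le Cn^s,$$
for a fixed $s>0$. Ordinary derivatives are the case $\mathfrak m_n=n$, $s=1$.

### 1.3 The main theorem

Let $\theta=t\partial_t$. For $\gamma=(i,\alpha)$ put $\partial^\gamma=\theta^i\partial_z^\alpha$ and $|\gamma|=i+s|\alpha|$. Let $\Sigma=\{\gamma:|\gamma|\le M\}$ and $Ju=(\partial^\gamma u)_{\gamma\in\Sigma}$. Suppose that the series $\hat u$ and $\hat f$ satisfy
$$F(t,z,\hat f,J\hat u)=0.\tag{1}$$
Here $F(t,z,f,Y)$ is holomorphic near $(0,0,\hat f(0,0),J\hat u(0,0))$ and has as many components as $\hat u$. The vector $\hat f$ collects any divergent coefficients and forcing terms.

Write the coefficients of the linearization as
$$a_\gamma=\frac{\partial F}{\partial Y_\gamma}(t,z,\hat f,J\hat u)=t^{\nu_\gamma}\big(a^0_\gamma(z)+O(t)\big),\qquad a_\gamma^0\not\equiv0,$$
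with $\nu_\gamma=\infty$ if $a_\gamma=0$. The *Newton polygon* is the convex hull of the quadrants $(-\infty,|\gamma|]\times[\nu_\gamma,\infty)$. For $k\ge0$ let
$$h_k=\min_\gamma(\nu_\gamma-k|\gamma|),$$
and let $\Sigma_k$ be the set of minimizers. The *slopes* are the $k>0$ for which $|\gamma|$ is not constant on $\Sigma_k$. With $\mathbf e_1=(1,0,\dots,0)$, we assume the following.

**(H1)** $a_\gamma\neq0$ for some $\gamma$ with $|\gamma|=M$.

**(H2)** Each $\Sigma_k$, $k\ge0$, contains an index $\gamma_k=(i_k,q_k\mathbf e_1)$ such that $a^0_{\gamma_k}(0)$ is invertible, and
$$|\gamma|\le|\gamma_k|,\quad|\alpha|\le q_k\qquad\text{for all }\gamma=(i,\alpha)\in\Sigma_k.$$

If $(k,k')$ contains no slope, then for $k''\in(k,k')$ the set $\Sigma_{k''}$ consists of the indices of largest order in $\Sigma_k$. Hence (H2) need only be checked at $k=0$ and at the slopes. For finite $k'$ it also follows that $\gamma_k\in\Sigma_{k'}$, that is,
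$$\nu_\gamma-k|\gamma|-h_k\ge(k'-k)(|\gamma|-|\gamma_k|)\quad\text{for all }\gamma.\tag{2}$$

Put $q^*=\max_kq_k$ and
$$P_k(\xi)=\sum_{(i,q_k\mathbf e_1)\in\Sigma_k}a^0_{(i,q_k\mathbf e_1)}(0)\,\xi^i.$$
A direction $d$ is *singular at level $k$* if $\det P_k$ has a nonzero root of argument $kd$ modulo $2\pi$.

**Theorem A.** *Assume (H1) and (H2). Suppose that $\mathbf k$ contains all the slopes, that no $d_j$ is singular at level $k_j$, and that $\hat f$ is $(\mathbf k,\mathbf d)$-summable. Then $\hat u$ is $(\mathbf k,\mathbf d)$-summable if and only if the traces*
$$\partial_1^b\hat u(t,0,z'),\qquad0\le b<q^*,$$
*are. In that case the sums of $\hat f$ and $\hat u$ satisfy (1).*

No growth condition on $\hat u$ is assumed. When $q^*=0$ there are no traces and the conclusion is unconditional, as in Ōuchi's theorems. This case includes Braaksma's theorem for scalar equations satisfying (H1).

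### 1.4 Cauchy problems

For Cauchy problems the hypotheses become simpler, and we can allow fractional time derivatives. Fix $s_0>0$ and put
$$\mathsf D1=0,\qquad\mathsf Dt^n=\frac{\Gamma(1+s_0n)}{\Gamma(1+s_0(n-1))}\,t^{n-1}.$$
This is the Caputo moment derivative. For $s_0=1$ it is $\partial_t$. Let $\hat u$ be the formal solution, with holomorphic initial data, of
$$\mathsf D^\kappa u=G\big(t,z,\hat f,(\mathsf D^i\partial_z^\alpha u)_{(i,\alpha)\in\Xi}\big).\tag{3}$$
Here $G$ is holomorphic, $\Xi$ is finite, and $i<\kappa$ on $\Xi$. Form the Newton polygon of the points $(s_0i+s|\alpha|,-i)$ for $(i,\alpha)\in\Xi\cup\{(\kappa,0)\}$.

**Theorem B.** *Suppose that each vertex, other than that of $(\kappa,0)$, comes from an index $(i,q\mathbf e_1)$ for which $\partial G/\partial Y_{(i,q\mathbf e_1)}$, evaluated along $\hat u$, is invertible at $(t,z)=(0,0)$. Let $q^*$ be the largest such $q$, or $0$ if there is none. Let $\mathbf k$ contain all the slopes, and let $\hat f$ be $(\mathbf k,\mathbf d)$-summable. Then $\hat u$ is $(\mathbf k,\mathbf d)$-summable if and only if its first $q^*$ traces on $z_1=0$ are.*

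For a scalar PDE, the hypothesis says that $z_1=0$ is noncharacteristic for the symbol at each vertex. For example, consider
$$\partial_t^2u=a(t,z,u)\,\partial_t\partial_z^3u+b(t,z,u)\,\partial_z^5u+u\,\partial_zu,$$
with $ab\ne0$ at $(0,0,u(0,0))$. The slopes are $\frac12$ and $1$. The formal solution is $(\frac12,1)$-summable in a multidirection exactly when its first five traces are.

For the moments $\Gamma(1+s_0n)$ in time, the equation of [5] is a linear equation of the form (3) for $\mathsf D^{-\kappa}u$. So, in the fractional case, Theorem B also answers the question about time-dependent coefficients raised there.

### 1.5 Scope

Neither part of (H2) can be omitted. In both examples below the only slope is $1$ and every trace converges.

* The equation $u-tz\partial_zu=(1-z)^{-1}$ violates invertibility. Its solution $\sum_bz^b/(1-bt)$ has Borel transform $(1-ze^\xi)^{-1}$. It is not 1-summable for any $|d|<\pi/2$. A similar example appears in [3].
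* The equation $\partial_zu=t\theta(\theta+1)u$ has no dominant index in $\Sigma_1$. Its solution $\sum_{n\ge1}n!\,z^{n-1}t^n$ has Borel transform $\xi/(1-z\xi)$. It is 1-summable in no direction.

Like its one-slope predecessors, our criterion is in terms of traces rather than initial data. We do not treat the general strongly regular sequences of [5], or the degenerate case $a(0)=0\ne a'(0)$ of [3].

### 1.6 Method

We pass from one level $k$ to the next level $k'$. Modulo errors of size $e^{-c|t|^{-k'}}$, the vertex $\gamma_k$ controls the linearized operator on functions of size $e^{-c|t|^{-k}}$. This gives a well-posed Goursat problem in which only $q_k$ traces are prescribed. Solving it splits off the $k$-summable part of $\hat u$. A Tauberian lemma then shows that the other $q^*-q_k$ traces are automatically correct. No factorization of the operator is needed.

Working modulo exponentially small functions goes back to Malgrange–Ramis [9] and Ramis–Sibuya [17]. Miyake [11] attached Goursat problems to vertices in formal Gevrey classes. Our weights are variants of Nagumo's [12], and we iterate on shrinking domains as in Nishida [13].

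## 2. Preliminaries

### 2.1 Reductions

The trace condition in Theorem A is necessary, because derivatives and restriction preserve summability. We prove sufficiency.

The substitution $t\mapsto t^p$ multiplies the slopes and the roots of the $\det P_k$ by $p$, and preserves the hypotheses. So assume $k_1>1/2$.

Let $\Pi$ delete all monomials of degree $<q^*$ in $z_1$. By hypothesis, $\hat\varphi=\hat u-\Pi(\hat u-\hat u_0)$ is multisummable. Take $\hat u-\hat\varphi$ as the new unknown, append $J\hat\varphi$ to $\hat f$, and absorb $\hat f_0(z)$ into $F$. The $a_\gamma$ do not change. We may therefore assume that $F$ is holomorphic near the origin and that
$$\hat u=\Pi\hat u=O(t),\qquad\hat f=\sum_j\hat f^{(j)},\qquad\hat f^{(j)}=O(t),$$
with $\hat f^{(j)}$ being $k_j$-summable in direction $d_j$. We abbreviate $F(t,z,f,Y)$ to $F(f,Y)$.

### 2.2 Negligible sequences

Let $0<k\le\infty$, with $1/\infty=0$. A sequence of functions $g_n$ is *$k$-negligible near $I$* if, for some $C,c,\eta>0$,
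$$|g_n|\le Ce^{-cn}\qquad\text{for }|t|<\eta(n+1)^{-1/k},\tag{4}$$
with $\arg t$ in a fixed neighbourhood of $I$ and $z$ in a fixed polydisc. The function $g_n$ need only be defined there. We use three elementary facts.

1. By Cauchy's estimates, $\partial^\gamma$ and $\Pi$ preserve holomorphic negligible sequences. If two uniformly small sequences differ by a negligible one, so do their images under $F$.
2. If $g\sim_k\hat g$, then $g-T_n\hat g$ is $k$-negligible. If $\hat g=O(t)$ is Gevrey of level $k$, then the $T_n\hat g$ are uniformly small on the domains (4) for small $\eta$.
3. For finite $k$, a constant sequence $g$ is $k$-negligible if and only if $|g|\le Ce^{-c|t|^{-k}}$ for some $C,c>0$, and if and only if $g\sim_k0$. We then call $g$ *$k$-flat*.

The next lemma is a classical Tauberian statement.

**Lemma 1.** *Let $\hat g$ be $k$-summable in direction $d$, with sum $g$. If $\hat g$ is Gevrey of finite level $k'>k$, then $g\sim_{k'}\hat g$ near $I(k,d)$.*

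*Proof.* By [1, Ch. 6], the function $B(\xi)=\sum\hat g_p\xi^p/\Gamma(1+p/k)$ satisfies $|B|\le Ce^{C|\xi|^k}$ in a sector about $d$. Moreover $g=t^{-k}\int_0^\infty e^{-(\xi/t)^k}B(\xi)\,d(\xi^k)$, along rays of that sector.

Put $\omega=1/k-1/k'$ and $\varrho=n^\omega$. The coefficients of $B$ satisfy $|B_p|\le C^{p+1}p!^{-\omega}$, so $\sum_p|B_p|\varrho^p\le C_1^n$ for $n\geq1$. For $|\xi|\le\varrho$, estimate the tail of the series. For $|\xi|\ge\varrho$, estimate $B$ and $T_nB$ separately. In both cases
$$|B-T_nB|\le C_2^n(|\xi|/\varrho)^ne^{C|\xi|^k}.$$
Integration gives $|g-T_n\hat g|\le C_3^nn^{-\omega n}\Gamma(1+n/k)|t|^n$ for small $t$. ∎

**Lemma 2.** *Let $I$ have length $<\pi/k$, and let $\hat g=O(t)$ be Gevrey of finite level $k'\ge k$. There are functions $g^{[n]}$, holomorphic on one sector near $I$, such that $g^{[0]}\sim_k\hat g$, the sequence $g^{[n]}-T_n\hat g$ is $k'$-negligible, and*
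$$|g^{[n]}-g^{[n-1]}|\le(Cn^{1/k'}|t|)^ne^{-c|t|^{-k}}\qquad(n\ge1).$$
*If $\Pi\hat g=\hat g$, then $\Pi g^{[n]}=g^{[n]}$.*

*Proof.* Rotate $I$ to be centred at $0$. Put $x=t^{-k}$ and $\ell=\operatorname{Re}x\asymp|x|$. Split the integral
$$t^p=\frac1{\Gamma(p/k)}\int_0^\infty e^{-x\xi}\xi^{p/k-1}d\xi=\mathsf A_p+\mathsf B_p$$
at a small $\xi_0>0$, with $\mathsf A_p$ the part over $[0,\xi_0]$. Set
$$g^{[n]}=\sum_{p\le n}\hat g_pt^p+\sum_{p>n}\hat g_p\mathsf A_p.$$
Then $g^{[0]}$ is the truncated Laplace transform, and $g^{[0]}\sim_k\hat g$ is the Gevrey Borel–Ritt theorem [1, Ch. 4]. The difference bound follows from $|\mathsf B_n|\le e^{-\xi_0\ell/2}(2/\ell)^{n/k}$. Finally, for $p\ge n\ge1$,
$$|\mathsf A_p|\le\xi_0^{(p-n)/k}\ell^{-n/k}\frac{\Gamma(n/k)}{\Gamma(p/k)},\qquad\frac{|\hat g_p|}{\Gamma(p/k)}\le C^pn!^{1/k'-1/k}.$$
For small $\xi_0$, summing over $p$ gives $|g^{[n]}-T_n\hat g|\le C_1^nn!^{1/k'}|t|^n$. ∎

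### 2.3 Majorants

Let $\rho>0$ be small. Put $\rho_1=\rho^2$, and $\rho_l=\rho$ for $l>1$. For $v=\sum v_\alpha z^\alpha$ and $\zeta\in[0,1]^2$, define
$$[v](\zeta)=\sum_\alpha|v_\alpha|\,(\rho^2\zeta_1^s)^{\alpha_1}(\rho\zeta_2^s)^{|\alpha'|}.$$
This is submultiplicative. For small $\rho$ it is bounded by a constant times the supremum of $|v|$ on a given polydisc. Conversely, $[v](\frac18,\frac18)$ bounds $|v|$ on a smaller polydisc. By power series expansion, $F$ and its derivatives are bounded and Lipschitz for $[\cdot]$ on small arguments.

Let $\partial_1^{-1}z_1^n=z_1^{n+1}/\mathfrak m_{n+1}$. Then
$$[\partial_lv](\zeta)\le C\rho_l^{-1}\tau^{-s}\,[v](\zeta_1+\tau,\zeta_2+\tau),\tag{5}$$
$$[\partial_1^{-1}v](\zeta)\le C\rho^2\int_0^{\zeta_1}\tau^{s-1}[v](\zeta_1-\tau,\zeta_2)\,d\tau.\tag{6}$$
Both are checked on monomials. For (5), use $n\zeta^{n-1}\tau\le(\zeta+\tau)^n$. For (6), use the beta function estimate $B(s,sn+1)\asymp(n+1)^{-s}$.

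Thus $\partial_z^\alpha\partial_1^{-q}$ carries the factor $\rho^{2q-2\alpha_1-|\alpha'|}$, and
$$\rho^{2q-2\alpha_1-|\alpha'|}\le\rho\qquad\text{if }|\alpha|\le q,\ \alpha\ne q\mathbf e_1.\tag{7}$$

## 3. The first Gevrey estimate

**Proposition 3.** *The series $\hat u$ is Gevrey of level $k_1$.*

*Proof.* We adapt Malgrange's reduction [8]. Put $m=|\gamma_0|$, $q=q_0$, $D=1-\zeta_1-\zeta_2$ and $|v|_a=\sup_{D>0}D^a[v]$. These norms decrease with $a$ and satisfy $|vw|_{a+b}\le|v|_a|w|_b$. For $a\ge s+1$, (5) with $\tau=D/(2a+2)$ and (6) give
$$|\partial_lv|_{a+s}\le C\rho_l^{-1}a^s|v|_a,\qquad|\partial_1^{-1}v|_{a-s}\le C\rho^2a^{-s}|v|_a.$$

Let $A(\lambda)=\sum_{\gamma\in\Sigma_0}a^0_\gamma(z)\lambda^i\partial_z^\alpha$. Fix a large integer $n_1$. For $n\ge n_1$ put $\lambda=n+n_1$, $a=(M+1)n$ and $w=P_0(\lambda)\partial_1^q\hat u_\lambda$. Since $z_1^q$ divides $\hat u_\lambda$ and $|P_0(\lambda)^{-1}|\le C\lambda^{-i_0}$, we have
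$$|\lambda^i\partial_z^\alpha\hat u_\lambda|_{a+s|\alpha|-sq}\le C\rho^{2q-2\alpha_1-|\alpha'|}\,n^{|\gamma|-m}|w|_a.$$
By (H2), (7) and $[a^0_\gamma-a^0_\gamma(0)]\le C\rho$, it follows that $|A(\lambda)\hat u_\lambda-w|_a\le C\rho|w|_a$. For small $\rho$ we obtain
$$|\lambda^i\partial_z^\alpha\hat u_\lambda|_{a+M}\le C_\rho\,n^{|\gamma|-m}\,|A(\lambda)\hat u_\lambda|_a\qquad(\gamma\in\Sigma).\tag{8}$$

Put $l_\gamma=\max(1,\lceil k_1(|\gamma|-m)\rceil)$, and require $n_1\ge h_0+2\max l_\gamma$. Define
$$\hat v=\hat u-T_{2n_1}\hat u,\qquad\hat g=t^{-n_1}A(\theta)\hat v,\qquad\hat V_\gamma=t^{l_\gamma-n_1}\partial^\gamma\hat v.$$
Expand (1) about $JT_{2n_1}\hat u$ and divide by $t^{h_0+n_1}$. There are three kinds of terms.

* By (2), the terms linear in $J\hat v$ give $\hat g+\sum\hat c_\gamma\hat V_\gamma$, for some series $\hat c_\gamma$.
* By the choice of $n_1$, the higher terms give a holomorphic function of $(t,z,\hat f,\hat V)$.
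* The remaining term is then also a series without negative powers of $t$.

This last term and the $\hat c_\gamma$ are Gevrey of level $k_1$, since they arise from $\hat f$ by holomorphic composition and division by powers of $t$. Thus
$$\hat g=\Psi(t,z,\hat\varphi,\hat V),$$
where $\Psi$ is holomorphic near $0$ and $\hat\varphi=O(t)$ is Gevrey of level $k_1$.

Now fix $\rho$ small, and put $\mathcal N(\hat w)=\sum_n|\hat w_n|_{(M+1)n}\,\tau^n/n!^{1/k_1}$. This is submultiplicative for the coefficientwise order $\ll$. By (8), $\mathcal N(\hat V_\gamma)\ll C\tau^{l_\gamma}\mathcal N(\hat g)$. Hence $Z=\mathcal N(\hat g)$ satisfies
$$Z\ll\Psi^+\big(\tau,\mathcal N(\hat\varphi),(C\tau^{l_\gamma}Z)_\gamma\big),$$
where $\Psi^+$ is a convergent majorant of $\Psi$. Since $l_\gamma\ge1$, induction on the coefficients shows that $Z$ is dominated by the solution of the corresponding equality. That solution converges by the implicit function theorem. So $\mathcal N(\hat V_{(0,0)})$ converges, which proves the claim. ∎

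## 4. The linear problem between two levels

Fix $0<k<k'\le\infty$ with no slope in $(k,k')$. Write
$$\sigma=k'/k,\qquad h=h_k,\qquad q=q_k,\qquad m=|\gamma_k|,\qquad P=P_k.$$
If $k'=\infty$, then $m=M$ by (H1).

Call a closed interval $I$ *good* if it has length $<\pi/k$ and contains, for each root $\xi$ of $\det P$, a direction $\omega$ with $\operatorname{Re}(\xi e^{-\mathrm ik\omega})\le0$.

Fix a good interval. Rotating $t$ rotates the roots and preserves goodness, so assume $I=\{|k\arg t|\le\phi_0\}$. Choose $\phi_0<\phi_1<\phi_2<\pi/2$, close to $\phi_0$. On $|k\arg t|<\phi_2$ put
$$x=t^{-k},\qquad\ell=\operatorname{Re}x\asymp|x|,\qquad\delta=t^k\theta=-k\partial_x,\qquad X_\gamma=t^{ks|\alpha|}\partial_z^\alpha\delta^i.$$

### 4.1 Admissible operators

Fix a large integer $n_*$. An operator $L=\sum_\Sigma b_\gamma\partial^\gamma$ with holomorphic coefficients is *admissible* if
$$[b_\gamma-T_{n_*}a_\gamma]\le C|t|^{n_*}.$$
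We have $t^{ki}\theta^i=\delta^i+\sum_{l<i}c_{il}x^{l-i}\delta^l$ for constants $c_{il}$. Together with (2), this gives
$$t^{-h}L=L_0+L_1,\qquad L_0=\sum_{\Sigma_k}a^0_\gamma(z)X_\gamma,\qquad L_1=\sum_\Sigma c_\gamma X_\gamma,$$
where, for some fixed $\mu>0$ and for $\ell\geq1$,
$$[c_\gamma]\le C\ell^{-\mu}\ \text{ if }|\gamma|\le m,\qquad[c_\gamma]\le C\ell^{-(\sigma-1)(|\gamma|-m)}\ \text{ if }|\gamma|>m.\tag{9}$$
Decrease $\mu$ so that $\mu\le(\sigma-1)(|\gamma|-m)$ whenever $|\gamma|>m$. Put $\epsilon=\min(\mu/(2M+1),1/k)$.

### 4.2 Domains and weights

We choose first $c\in(0,1]$, then $\rho$ small, and then $R$ large. There is also an integer parameter $n_0\ge0$. For $n\ge0$ define
$$\chi(x)=\min\Big(1,\frac{\phi_2-|\arg x|}{\phi_2-\phi_1}\Big),\qquad y_n=\frac{R\,(n_0+n+1)^{1/\sigma}}{\ell},$$
$$D_n=\chi(x)-\zeta_1-\zeta_2-y_n^\epsilon-\frac12+\frac1{n+2},\qquad\Omega_n=\{(x,\zeta):D_n>0\}.$$
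The sets $\Omega_n$ decrease. On $\Omega_n$ we have $y_n<1$ and $\ell>R$. Also
$$\Omega_n\supset\{|\arg x|\le\phi_1,\ \ \zeta_1,\zeta_2\le\tfrac18,\ \ y_n^\epsilon\le\tfrac14\}.\tag{10}$$
The set on the right reaches out to $|t|\asymp(n_0+n+1)^{-1/k'}$.

A *function on $\Omega_n$* is a power series in $z$ whose coefficients are holomorphic on $\{x:(x,0)\in\Omega_n\}$. Put
$$N_n=\ell+n,\qquad\Lambda_n=N_n+\frac1{D_n},\qquad E_n=y_n^{\epsilon n}\exp\big(-c\ell(2-\zeta_1)+n\zeta_1\big).$$
We omit the index $n$ when it is fixed.

For a root $\xi$ of $\det P$, with its direction $\omega\in I$, set
$$(\delta-\xi)^{-1}v(x)=\frac1k\int_0^{\infty e^{-\mathrm ik\omega}}e^{\xi w/k}\,v(x+w)\,dw.$$
The exponential factor has modulus at most $1$. Along the ray, $\ell$ increases. The function $\chi$ does not decrease, because the argument moves monotonically towards $-k\omega\in[-\phi_0,\phi_0]$. So the ray stays in $\Omega_n$.

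The integral is the only solution $V$ of $(\delta-\xi)V=v$ that decays along these rays. Hence, on the decaying functions used below, these inverses commute with $\delta$ and with each other. This defines rational functions of $\delta$ with poles at the roots of $\det P$.

**Lemma 4.** *Fix $\beta>\max(1,s)$ and $b\in\mathbb R$, and let $W=\Lambda^\beta\ell^bE$. For large $R$, if $[v]\le W$ on $\Omega_n$, then on $\Omega_n$*
$$[\delta v]\le C\frac\Lambda\ell W,\qquad[\partial_lv]\le C\rho_l^{-1}\Lambda^sW,\qquad[\partial_1^{-1}v]\le C\rho^2\Lambda^{-s}W,$$
$$[(\delta-\xi)^{-1}v]\le C\min\Big(1,\frac{\ell}{y^\epsilon\Lambda}\Big)W.$$
*The constants do not depend on $n,n_0,\rho,R$.*

*Proof.* Move $x$ by at most $\eta\ell/\Lambda$ and $\zeta$ by at most $\eta/\Lambda$. For a small fixed $\eta$, this changes $D$ by at most $C\eta/\Lambda\le D/2$. It changes $\log E$ by at most $C\eta N/\Lambda\le C$. So the point stays in $\Omega_n$, and $W$ changes by a bounded factor. Cauchy's estimate and (5) give the first two bounds.

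Decreasing $\zeta_1$ by $\tau$ replaces $D$ by $D+\tau$ and multiplies $E$ by at most $e^{-cN\tau}$. By (6),
$$[\partial_1^{-1}v]\le C\rho^2\ell^bE\int_0^\infty\tau^{s-1}e^{-cN\tau}\big(N^\beta+(D+\tau)^{-\beta}\big)d\tau\le C\rho^2\ell^bE\,(N^{\beta-s}+D^{s-\beta}).$$
This gives the third bound.

Now let $x_\tau$, $\tau\geq 0$, be any path with $\ell(x_\tau)=e^\tau\ell(x)$ and $\chi(x_\tau)\ge\chi(x)$. Then
$$E(x_\tau)\le e^{-(\epsilon n+c\ell)\tau}E,\qquad N(x_\tau)\le e^\tau N,\qquad D(x_\tau)\ge D+y^\epsilon(1-e^{-\epsilon\tau}).$$
Since $N\ge R$ is large, the decay of $E$ absorbs fixed powers of $e^\tau$. Thus, for some $c_1>0$,
$$e^\tau W(x_\tau)\le C\ell^bE\,e^{-c_1N\tau}\Big(N^\beta+\big(D+c_1y^\epsilon\min(\tau,1)\big)^{-\beta}\Big).\tag{11}$$
For fixed $0<\lambda<\beta$, this implies
$$\int_0^\infty\tau^{\lambda-1}e^\tau W(x_\tau)\,d\tau\le C\min\big(N^{-\lambda},(y^\epsilon\Lambda)^{-\lambda}\big)W(x).\tag{12}$$
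For the first bound in (12), estimate the large bracket in (11) by $2\Lambda^\beta$. For the second, integrate its two terms separately, which gives $C(N^{\beta-\lambda}+y^{-\epsilon\lambda}D^{\lambda-\beta})$.

On the integration ray $|dx_\tau|\le C\ell e^\tau d\tau$. So (12) with $\lambda=1$ proves the last assertion. ∎

Put $W_n=\Lambda_n^{M+s+2}E_n$. Let $\mathcal B_n$ be the Banach space of functions on $\Omega_n$ with finite norm $\|g\|_n=\sup_{\Omega_n}[g]/W_n$. We have
$$W_n\ge y_n^{\epsilon n}e^{-2c\ell},\qquad\text{and}\qquad W_{n+1}\ge y_n^\epsilon W_n\ \text{ on }\Omega_{n+1}.\tag{13}$$
On $\Omega_{n+1}$ we also have $D_n\ge1/((n+2)(n+3))$. Therefore
$$\Lambda_n\le\ell+(n+3)^2,\qquad y_n^{-1}\le\ell,\qquad E_n\le e^{n-c\ell}\qquad\text{on }\Omega_{n+1}.\tag{14}$$

### 4.3 The main estimate

**Proposition 5.** *For small $\rho$ and large $R$, the operator $L_0$ has a linear right inverse $\mathcal G$ on each $\mathcal B_n$. These inverses are compatible with restriction, their values are divisible by $z_1^q$, and:*

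*(a) $[J\mathcal Gg]\le Ce^{2n-c\ell/2}\|g\|_n$ on $\Omega_{n+1}$.*

*(b) $\|L_1\mathcal Gg\|_{n+1}\le CR^{-\mu}\|g\|_n$ if $L$ is admissible on $\Omega_{n+1}$.*

*(c) $\mathcal GL_0v=v$ if $z_1^q$ divides $v$ and all $X_\gamma v$ lie in $\mathcal B_n$.*

*The constants do not depend on $n,n_0,R$. They depend on $L$ only through its admissibility constant.*

*Proof.* Set
$$L_*=t^{ksq}\partial_1^qP(\delta),\qquad G_*=P(\delta)^{-1}t^{-ksq}\partial_1^{-q},$$
so that $L_*G_*=1$.

The leading coefficient of $P$ is invertible, so each entry of $\xi^iP(\xi)^{-1}$ is $O(\xi^{i-i_k})$ at infinity. Such an entry is a product of factors of the form $c'+c''(\xi-\xi')^{-1}$, together with at most $i-i_k$ linear factors if $i\ge i_k$, or with $i_k-i$ factors $(\xi-\xi')^{-1}$ if $i<i_k$. Here $\xi'$ denotes a root of $\det P$.

Apply Lemma 4 repeatedly, using $\Lambda\ge\ell$. This is legitimate because powers of $y$ are constant multiples of powers of $\ell$, and the exponent of $\Lambda$ stays at least $s+2$. We get
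$$[X_\gamma G_*g]\le C\rho^{2q-2\alpha_1-|\alpha'|}\,y^{-M\epsilon}(\Lambda/\ell)^{|\gamma|-m}\,W_n\|g\|_n.\tag{15}$$
Alternatively, use only the boundedness of the $(\delta-\xi')^{-1}$. Then no power of $y$ appears, and the exponent of $\Lambda/\ell$ is $\max(s|\alpha|-sq,|\gamma|-m)$. By (H2), this exponent is nonpositive on $\Sigma_k$. Hence
$$\|X_\gamma G_*g\|_n\le C\rho^{2q-2\alpha_1-|\alpha'|}\|g\|_n\qquad(\gamma\in\Sigma_k).\tag{16}$$

By (7), (16) and $[a^0_\gamma-a^0_\gamma(0)]\le C\rho$, the operator $K_0=(L_0-L_*)G_*$ has norm at most $C\rho$ on $\mathcal B_n$. Fix $\rho$ with $C\rho\le\frac12$, and put
$$\mathcal G=G_*\sum_{p\ge0}(-K_0)^p.$$
This is a right inverse of $L_0$. The formula does not depend on $n$, so it is compatible with restriction. For $v$ as in (c), we have $v=G_*L_*v$ and $L_0v=(1+K_0)L_*v$, which proves (c).

Estimate (15) also holds for $\mathcal G$, with twice the constant. Each $\partial^\gamma$ is a combination of the $X_{\gamma'}$ with powers of $t$ as coefficients. So (14) gives (a).

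It remains to prove (b). For terms with $|\gamma|\le m$, use (9), (15) and $\ell^{-1}\le y_n/R$. Terms with $|\gamma|>m$ occur only if $\sigma<\infty$. For them, (9) and (15) give the factor $y_n^{-M\epsilon}(\Lambda_n\ell^{-\sigma})^{|\gamma|-m}$. On $\Omega_{n+1}$,
$$D_n\ge y_{n+1}^\epsilon-y_n^\epsilon\ge\frac{y_n^\epsilon}{C(n_0+n+1)},$$
and therefore
$$\Lambda_n\ell^{-\sigma}\le Cy_n^{-\epsilon}(\ell+n_0+n+1)\ell^{-\sigma}\le Cy_n^{-\epsilon}(y_n/R)^{\sigma-1}.$$
Combining the two cases, we obtain on $\Omega_{n+1}$
$$[L_1\mathcal Gg]\le CR^{-\mu}y_n^{\mu-2M\epsilon}\,W_n\|g\|_n.$$
Since $\mu-2M\epsilon\ge\epsilon$, (13) gives (b). ∎

**Lemma 6 (uniqueness).** *Let $I$ be good. On domains of the form (4) at level $k'$, let $L^{(n)}$ be uniformly admissible. Let $v_n$ be holomorphic there, uniformly $k$-flat, and divisible by $z_1^q$. If $L^{(n)}v_n$ is $k'$-negligible near $I$, then so is $v_n$.*

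*Proof.* The sequence $L^{(n)}v_n$ is both negligible and uniformly $k$-flat. Taking the geometric mean of the two bounds, we see that $\varphi=t^{-h}L^{(n)}v_n$ satisfies $|\varphi|\le Ce^{-c'n-2c\ell}$ for small $c,c'>0$.

Fix $n$ and apply Proposition 5 with $n_0=n$. For large $R$, independent of $n$, the data are defined on $\Omega_0$, and $K=-L_1\mathcal G$ maps each $\mathcal B_p$ to $\mathcal B_{p+1}$ with norm at most $e^{-4}$. Put $g=L_0v_n$. By (13), $\|g\|_0\le C$ and $\|\varphi\|_0\le Ce^{-c'n}$.

By (c), $v_n=\mathcal Gg$, and so $g=\varphi+Kg$. Iterating gives
$$v_n=\sum_{p<n}\mathcal GK^p\varphi+\mathcal GK^ng.$$
By (a), $[v_n]\le C(e^{-c'n}+e^{-2n})$ on $\Omega_{n+1}$. By (10), this set reaches out to $|t|\asymp(2n+2)^{-1/k'}$, which proves the lemma. ∎

## 5. Proof of Theorem A

We prove the following statement by induction on $j=1,\dots,r$.

**(S$_j$)** *There is a decomposition $\hat u=\sum_{l<j}\hat u^{(l)}+\hat w$, in which $\hat u^{(l)}$ is $k_l$-summable in direction $d_l$ and $\hat w$ is Gevrey of level $k_j$. All terms are $O(t)$ and are fixed by $\Pi$. The sequence*
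$$F\Big(\sum_{l<j}f^{(l)}+T_n\sum_{l\ge j}\hat f^{(l)},\ J\Big(\sum_{l<j}u^{(l)}+T_n\hat w\Big)\Big)$$
*is $k_j$-negligible near $I_j$.*

For (S$_1$), take $\hat w=\hat u$ and use Proposition 3. The functions $F(T_n\hat f,JT_n\hat u)$ are uniformly bounded on the discs $|t|<\eta(n+1)^{-1/k_1}$ and vanish to order $n$ at $t=0$. By the Schwarz lemma they are $O(2^{-n})$ on the discs of half the radius.

Now assume (S$_j$). Put $k=k_j$ and $k'=k_{j+1}$, where $k_{r+1}=\infty$. Write
$$u_<=\sum_{l<j}u^{(l)},\qquad f_\le=\sum_{l\le j}f^{(l)},\qquad\hat f_>=\sum_{l>j}\hat f^{(l)}.$$

**Step 1: good intervals.** Since $d_j$ is not singular, the interior of $I_j$ contains, for each root $\xi$ of $\det P_k$, a direction $\omega$ with $\operatorname{Re}(\xi e^{-\mathrm ik\omega})\le0$. Choose $I^0=[\omega_1,\omega_2]$, of positive length, in the interior of $I_j$ and containing these directions. Put
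$$I^-=[\min I_j,\omega_2],\qquad I^+=[\omega_1,\max I_j].$$
All three intervals are good, $I^-\cup I^+=I_j$, and $I^-\cap I^+=I^0$.

**Step 2: approximate solutions near $I=I^\pm$.** Apply Lemma 2 to $\hat w$ at level $k$ and to $\hat f_>$ at level $k'$. Put
$$U=u_<+w^{[0]},\qquad\Phi_n=f_\le+f_>^{[n]}.$$
If $j=r$, take $\Phi_n=f_\le$. The functions $U$ and $\Phi_0$ have asymptotic expansions $\hat u$ and $\hat f$. By (S$_j$) and §2.2, $F(\Phi_0,JU)$ is $k$-flat.

Use §4 with $n_0=0$ and $c$ small. Starting from $v_0=0$, define
$$g_n=t^{-h}F\big(\Phi_n,J(U+v_n)\big),\qquad v_{n+1}=v_n-\mathcal Gg_n.$$
We claim that for large $R$,
$$\|g_n\|_n\le e^{-3n}\qquad\text{for all }n.\tag{17}$$
For $n=0$ this follows from flatness and (13).

For the inductive step, first note that $n^{1/k'}|t|\le(y_n/R)^{1/k}$ and $\epsilon\le1/k$. So Lemma 2 and (13) give, for large $R$ and $n\ge1$,
$$\|t^{-h}(\Phi_n-\Phi_{n-1})\|_n\le(CR^{-1/k})^n,\qquad[\Phi_n-\Phi_0]\le e^{-c\ell}\ \text{ on }\Omega_n.\tag{18}$$
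Suppose (17) holds up to $n$. By Proposition 5(a),
$$[J(v_{p+1}-v_p)]\le Ce^{-p-c\ell/2}\quad\text{on }\Omega_{p+1},\qquad p\le n.\tag{19}$$
Thus $[Jv_n]$ and $[Jv_{n+1}]$ are at most $Ce^{-c\ell/2}$ on $\Omega_{n+1}$, and $g_{n+1}$ is defined there. Let $L$ be the operator with coefficients
$$b_\gamma=\int_0^1F_{Y_\gamma}\big(\Phi_n,J(U+v_n+\lambda(v_{n+1}-v_n))\big)\,d\lambda.$$
These differ by $O(e^{-c\ell/2})$ from $F_{Y_\gamma}(\Phi_0,JU)$, whose asymptotic expansion is $a_\gamma$. So $L$ is admissible on $\Omega_{n+1}$, with a constant independent of $n$ and $R$.

Since $L_0\mathcal Gg_n=g_n$, we have
$$g_{n+1}=-L_1\mathcal Gg_n+t^{-h}\Big(F\big(\Phi_{n+1},J(U+v_{n+1})\big)-F\big(\Phi_n,J(U+v_{n+1})\big)\Big).$$
By Proposition 5(b) and (18),
$$\|g_{n+1}\|_{n+1}\le CR^{-\mu}e^{-3n}+C(CR^{-1/k})^{n+1}\le e^{-3(n+1)}$$
for $R$ large, independently of $n$. This proves (17).

Write $w_n^\pm=w^{[0]}+v_n$ and $\Phi_n^\pm$ for the functions constructed near $I^\pm$. By (10), (14), (17), (19) and Lemma 2, the $v_n$ are uniformly $k$-flat, and the sequences
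$$w^\pm_{n+1}-w^\pm_n,\qquad F\big(\Phi_n^\pm,J(u_<+w_n^\pm)\big),\qquad\Phi_n^\pm-f_\le-T_n\hat f_>\tag{20}$$
are $k'$-negligible near $I^\pm$. Each $w_n^\pm$ is divisible by $z_1^{q_k}$.

**Step 3: comparison near $I^0$.** The two functions $w^{[0]}$ have the same Gevrey expansion of level $k$. Hence $w_n^+-w_n^-$ is uniformly $k$-flat. As in Step 2,
$$F\big(\Phi_n^+,J(u_<+w_n^+)\big)-F\big(\Phi_n^+,J(u_<+w_n^-)\big)=L^{(n)}(w_n^+-w_n^-),$$
with uniformly admissible operators $L^{(n)}$. The left side is $k'$-negligible by (20). By Lemma 6, $w_n^+-w_n^-$ is $k'$-negligible near $I^0$.

**Step 4: the last level.** Suppose $j=r$. Then $k'=\infty$, and the domains (4) do not shrink. The $w_n^\pm$ converge uniformly, and their limits agree near $I^0$. They define a holomorphic function $w\sim_k\hat w$ near $I_r$, with $F(f_\le,J(u_<+w))=0$. So $\hat w$ is $k_r$-summable in direction $d_r$, and the theorem follows.

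It remains to prove (S$_{j+1}$) when $j<r$.

**Step 5: splitting off the level $k$.** Take a smooth partition of unity $\psi_\pm(\arg t)$, with $\psi_+=0$ to the left of $I^0$ and $\psi_-=0$ to the right of $I^0$. Take a smooth $\psi\ge0$, supported in $(-1,1)$, with $\sum_{n\in\mathbb Z}\psi(\lambda-n)=1$. For small $\eta>0$ set $\lambda=\eta|t|^{-k'}$ and
$$\tilde w=\sum_\pm\sum_n\psi_\pm(\arg t)\,\psi(\lambda-n)\,w_n^\pm.$$
Only indices with $|n-\lambda|<1$ occur, so $\tilde w$ is defined on a sector $S$ near $I_j$. Since $k>1/2$, we can take $S$ of opening $<2\pi$.

We have $\tilde w\sim_k\hat w$. By (20), Step 3 and telescoping, $\tilde w-w_n^\pm$ is $k'$-negligible near $I^\pm$. The holomorphic functions averaged at a given $t$ differ by $O(e^{-c'\lambda})$, while the derivatives of the cutoffs grow polynomially in $1/|t|$. Hence $\bar\partial_t\tilde w$ is $k'$-flat.

Define the Cauchy transform
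$$H(t,z)=\frac1\pi\iint_S\Big(\frac1{t-\tau}+\frac1\tau\Big)\,\bar\partial_\tau\tilde w(\tau,z)\,dA(\tau).$$
Its kernel equals
$$-\sum_{p=1}^{n-1}\frac{t^p}{\tau^{p+1}}+\frac{t^n}{\tau^n(t-\tau)}.$$
By flatness, $|\tau^{-n}\bar\partial_\tau\tilde w|\le C^{n+1}n!^{1/k'}$. So $H\sim_{k'}\hat H$ for a series $\hat H=O(t)$ that is Gevrey of level $k'$.

Since $\bar\partial_tH=\bar\partial_t\tilde w$ on $S$, the function $V=\tilde w-H$ is holomorphic. It satisfies $V\sim_k\hat V$, where $\hat V=\hat w-\hat H$. Thus $\hat V$ is $k$-summable in direction $d_j$. Moreover $V+T_n\hat H-w_n^\pm$ is $k'$-negligible. By (20),
$$F\big(f_\le+T_n\hat f_>,\ J(u_<+V+T_n\hat H)\big)\quad\text{is }k'\text{-negligible near }I_j.\tag{21}$$

**Step 6: the remaining traces.** The construction prescribed only $q_k$ traces. However, $\Pi\hat w=\hat w$ gives
$$(1-\Pi)\hat V=-(1-\Pi)\hat H.$$
This series is both $k$-summable in direction $d_j$ and Gevrey of level $k'$. By Lemma 1, $(1-\Pi)(V+T_n\hat H)$ is $k'$-negligible near $I_j$. So (21) remains true with $\Pi V$ and $\Pi\hat H$ in place of $V$ and $\hat H$.

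Since $I_{j+1}\subset I_j$, statement (S$_{j+1}$) holds with $\hat u^{(j)}=\Pi\hat V$ and new remainder $\Pi\hat H$. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem B

Write $\hat u=T_\kappa\hat u+t^\kappa\hat w$. Multiplication and division by $t^\kappa$ preserve multisummability of power series, so it suffices to treat $\hat w$. For $0\le i\le\kappa$,
$$\mathsf D^i(t^\kappa w)=t^{\kappa-i}\theta_iw,\qquad\theta_it^n=\frac{\Gamma(1+s_0(n+\kappa))}{\Gamma(1+s_0(n+\kappa-i))}\,t^n.$$
Thus $\hat w$ solves an equation of the form (1), now with
$$\partial^\gamma=\theta_i\partial_z^\alpha,\qquad|\gamma|=s_0i+s|\alpha|,\qquad\Sigma=\Xi\cup\{(\kappa,0),(0,0)\},\qquad M=\max_\Sigma|\gamma|.$$

We have $\nu_\gamma\ge\kappa-i$, with equality at the distinguished vertex indices. So the Newton polygon is a translate of the one in the theorem, and (H1) holds.

Let $\gamma_k$ be the distinguished index at the right end of the face $\Sigma_k$. Every $\gamma\in\Sigma_k$ has $|\gamma|\le|\gamma_k|$ and $i\ge i_k$. Hence $|\alpha|\le q_k$, with equality only if $i=i_k$. So (H2) holds and each $P_k$ is a monomial. In particular there are no singular directions.

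We now run the proof of Theorem A with $\theta_i$ in place of $\theta^i$. For $0\le i,j\le\kappa$ put $\lambda=s_0(i-j)$. Let $\theta_{ii}=1$, and define
$$\theta_{ij}v(t)=\frac1{\Gamma(-\lambda)}\int_0^1(1-\varsigma)^{-\lambda-1}\varsigma^{s_0(\kappa-j)}v(t\varsigma^{s_0})\,d\varsigma\qquad(\lambda<0),$$
$$\theta_{ij}v(t)=\frac{\Gamma(1+\lambda)}{2\pi\mathrm i}\int_0^{(1+)}(\varsigma-1)^{-\lambda-1}\varsigma^{s_0(\kappa-j)}v(t\varsigma^{s_0})\,d\varsigma\qquad(\lambda>0).$$
The second contour runs from $0$ along the real axis, once around $1$, and back. By the beta integral, $\theta_{ij}$ acts on powers of $t$ as $\theta_i\theta_j^{-1}$. In particular $\theta_{i0}$ extends $\theta_i$ to functions on sectors.

In the variable $T=t^{1/s_0}$, these are the Riemann–Liouville operators $T^{-s_0(\kappa-i)}\partial_T^\lambda T^{s_0(\kappa-j)}$. Their index law gives $\theta_{ij}\theta_{jl}=\theta_{il}$ on flat functions. The ramification of §2.1 only replaces $v(t\varsigma^{s_0})$ by $v(t\varsigma^{s_0/p})$, which does not affect what follows.

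The proof of Theorem A used the time derivatives in three ways.

**(i) Stability.** They must preserve Gevrey expansions, flat functions and negligible sequences. Take the contour with a small fixed circle about $1$. Then $|\theta_iv(t)|$ is at most a constant times the supremum of $|v|$ on a thin sector about $\arg t$ of radius $2|t|$. Applying this to functions and to Taylor remainders gives all three properties.

**(ii) Eigenvalues.** Section 3 used only the size of their eigenvalues on $t^n$. These are now $\asymp n^{s_0i}$, in agreement with the new definition of $|\gamma|$. So (8) and Proposition 3 hold.

**(iii) The estimates (9), (15) and (16).** In §4 now take
$$X_\gamma=t^{k|\gamma|}\partial^\gamma,\qquad L_*=a^0_{\gamma_k}(0)X_{\gamma_k},\qquad G_*=a^0_{\gamma_k}(0)^{-1}\theta_{0i_k}t^{-km}\partial_1^{-q}.$$
Then (9) follows directly from (2). We have $L_*G_*=1$, and $G_*L_*=1$ on flat functions divisible by $z_1^q$. Also
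$$X_\gamma G_*=a^0_{\gamma_k}(0)^{-1}\,t^{k|\gamma|}\partial_z^\alpha\,\theta_{ii_k}\,t^{-km}\partial_1^{-q}.$$

Let $[v]\le W$ as in Lemma 4. For $-\beta<\lambda<0$, estimate (12) along the radial path $x_\tau=e^\tau x$, with exponent $-\lambda$, gives
$$[\theta_{ij}v]\le C(y^\epsilon\Lambda)^\lambda W.$$
For $\lambda>0$, use a circle of radius $\eta/\Lambda$ about $1$. On the circle, $W$ changes by a bounded factor. On the straight part of the contour, $W(x_\tau)\le CW(x)$ by (11). Hence
$$[\theta_{ij}v]\le C\Lambda^\lambda W.$$
These two bounds and the bounds of Lemma 4 for $\partial_l$ and $\partial_1^{-1}$ give (15). They also give (16), because $i\ge i_k$ and $|\gamma|\le m$ on $\Sigma_k$.

The remaining arguments of §§4–5 use the time derivatives only through (i)–(iii). This proves Theorem B. ∎
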